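\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the 3/4 Conjecture for \(q\)-Ary Fix-Free Codes
With at Most Three Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Gao and Shan: over
any alphabet of size \(q\geq2\), every length distribution with at most
three distinct lengths and Kraft sum at most \(3/4\) belongs to a
fix-free code. We translate the final letters of all short and middle
codewords by a common vector. On average over this vector, the prefix
and suffix restrictions on the longest words are nonnegatively
correlated. This settles every size of the middle layer up to the point
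where the unused middle words share one prefix. A greedy step adds those
words, in one range after the alphabet has been reversed at certain
positions. The construction is deterministic.
\end{abstract}

\begin{quote}\small\noindent\textbf{Keywords:}
Bifix codes, fix-free codes, Harris inequality, Kraft inequality,
lexicographic order.
\end{quote}

\section{Introduction}

A code is fix-free if none of its words begins or ends with a different
codeword. Messages written in such a code can be decoded from either end.

Ahlswede, Balkenhol, and Khachatrian conjectured that a Kraft sum of at
most \(3/4\) suffices for a binary fix-free code with given lengths to
exist~\cite{ABK}. Yekhanin showed that \(5/8\) suffices~\cite{Yekhanin}.
Harada and Kobayashi stated the conjecture for all alphabets and proved
it for two lengths~\cite{HK}; further \(q\)-ary cases appear
in~\cite{DS,Survey}. For three lengths, Congero and Zeger settled the
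binary case by choosing words at random within prescribed
patterns~\cite{CZ}. Gao and Shan then settled every \(q\)~\cite{GS}, and
theirs is the only earlier proof we know for general alphabets. They keep
the shortest layer in numerical order and build chains of middle layers
in six length regimes, several of which split further by remainder,
phase, and parity.

We instead let the shortest layer vary, so that a single averaging
argument and one explicit pair of layers replace those chains. From
\cite{GS} we take the quarter criterion, the selection of middle words in
decreasing order, and a special case of greedy interpolation. We prove
what we use of each. Averaging within a fixed pattern is in the spirit
of~\cite{CZ}, and random translation is a standard source of pairwise
independence. The new steps are Lemma~\ref{lem:saturation} for orders
other than the numerical one and Propositions~\ref{prop:shift}
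and~\ref{prop:reverse}.

\begin{theorem}[Main result]
\label{thm:main}
Fix \(q\geq2\) and \(k\in\{1,2,3\}\). Suppose the positive integers
\(\lambda_1<\cdots<\lambda_k\) and \(\mu_1,\ldots,\mu_k\) satisfy
\[
  \sum_{i=1}^k\mu_iq^{-\lambda_i}\leq\frac34.
\]
Then some \(q\)-ary fix-free code consists of exactly \(\mu_i\) words of
length \(\lambda_i\) for \(1\leq i\leq k\). A deterministic procedure
constructs it from the parameters and the numerical values of the words.
\end{theorem}

Section~II reduces the theorem to a probability bound, and Section~III
treats greedy completion. Section~IV constructs the two shorter layers.
Section~V assembles the proof and states the procedure.

\section{Extension Counts and the Quarter Criterion}

We count the available longest words by examining the two ends of a
random word.

By appending lengths of multiplicity zero, we may assume that \(k=3\),
\(\mu_1\geq1\), and \(\mu_2,\mu_3\geq0\). Put
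\[
  n=\lambda_1,\qquad s=\lambda_2-\lambda_1,\qquad
  r=\lambda_3-\lambda_2,\qquad \alpha=\mu_1q^{-n}.
\]
The alphabet is \(\X=\{0,\ldots,q-1\}\). In inequalities, a word stands
for its base-\(q\) value. Positions are numbered from \(0\).

Let \(X\) be uniform on \(\X^{\lambda_3}\), and let \(X[i,j)\) be its
factor in positions \(i,\ldots,j-1\). For \(G\subseteq\X^j\), write
\(G_i\) for the event \(X[i,i+j)\in G\).

Throughout, \(A\subseteq\X^n\) has \(\mu_1\) elements, and \(\Omega(A)\)
is the set of words of length \(\lambda_2\) with no prefix or suffix in
\(A\). For \(B\subseteq\Omega(A)\), the code \(A\cup B\) is fix-free. The
events that \(X\) has a prefix, or a suffix, in this code are the
disjoint unions
\[
  P=A_0\cup B_0,\qquad S=A_{r+s}\cup B_r.
\]
Each has probability \(K=\alpha+|B|q^{-\lambda_2}\). Define
\[
  \Phi(A,B)=\Pr(P\setminus S),
\]
and call the pair \((A,B)\) \emph{good} if \(\Phi(A,B)\leq1/4\).

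\begin{lemma}[{Quarter criterion; cf.~\cite[Cor.~6]{GS}}]
\label{lem:quarter}
If \((A,B)\) is good and \(|B|=\mu_2\), then at least \(\mu_3\) words of
length \(\lambda_3\) have no prefix or suffix in \(A\cup B\).
\end{lemma}

\begin{proof}
The proportion of such words is
\(1-\Pr(S)-\Pr(P\setminus S)\geq3/4-K\geq\mu_3q^{-\lambda_3}\).
\end{proof}

We also use Harris's inequality~\cite{Harris,FKG}: if
\(f,g:\X^{\lambda_3}\to\mathbb R\) are nondecreasing in each letter, then
\begin{equation}
  \E[f(X)g(X)]\geq\E f(X)\,\E g(X).
  \label{eq:harris}
\end{equation}
It follows by applying Chebyshev's sum inequality one letter at a time.
The inequality reverses if one of the two functions is nonincreasing
instead.

\section{Saturation and Greedy Completion}

We identify shortest layers for which the largest possible middle layer
is both large enough and good. We then reach the sizes just below it one
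word at a time.

Call \(A\) \emph{saturated} if \(\Pr(A_0\setminus A_s)\leq1/4\). For
\(B=\Omega(A)\) we have
\[
  1-K=\Pr(A_0\cup A_s)-\alpha=\Pr(A_0\setminus A_s).
\]
Since \(\Phi\leq1-\Pr(S)=1-K\), a saturated set satisfies
\begin{equation}
  |\Omega(A)|\geq\mu_2,\qquad \Phi(A,\Omega(A))\leq\frac14.
  \label{eq:full}
\end{equation}

A \emph{lexicographic order} assigns a total order of \(\X\) to each
position, and compares words of equal length at the first position where
they differ. A position is \emph{natural} if its order is
\(0<1<\cdots<q-1\). When all positions are natural, the next lemma is
contained in~\cite[Sec.~III]{GS}.

\begin{lemma}[Saturation]
\label{lem:saturation}
If \(A\) is an initial segment of a lexicographic order in which
positions \(0\) and \(s\) are natural, then \(A\) is saturated.
\end{lemma}

\begin{proof}
If \(s\geq n\), independence gives
\(\Pr(A_0\setminus A_s)=\alpha(1-\alpha)\leq1/4\). Let \(s<n\). Choose
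\(w\in\X^s\) such that \(A\) contains all words whose length-\(s\) prefix
precedes \(w\), and none whose prefix follows \(w\). Let \(p\) be the
proportion of \(\X^s\) preceding \(w\), let \(\nu\) be the uniform measure
on \(\X^n\), and put
\[
  A'=\{t\in\X^n:wt\text{ has a prefix in }A\}.
\]
Then \(\alpha=p+q^{-s}\nu(A')\), so
\begin{equation}
  \Pr(A_0\setminus A_s)
  =p(1-\alpha)+q^{-s}\nu(A'\setminus A)
  =\alpha(1-\alpha)-q^{-s}\Delta,
  \label{eq:saturation}
\end{equation}
where
\[
  \Delta=\nu(A\cap A')-\nu(A)\nu(A')
  =\nu(A\cap A')\,\nu\bigl((A\cup A')^c\bigr)
   -\nu(A\setminus A')\,\nu(A'\setminus A).
\]
We are done if \(\Delta\geq0\), and in particular if \(A\) and \(A'\) are
nested. Suppose they are not.

Since positions \(0\) and \(s\) are natural, each of \(A,A'\) contains,
with any word, all words having a smaller first letter. Hence all words
of \(A\setminus A'\) and \(A'\setminus A\) have the same first letter
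\(d\). Words with a smaller first letter lie in both sets, and words with
a larger one lie in neither. If \(0<d<q-1\), this gives
\(q^2\Delta\geq d(q-1-d)-1\geq0\).

If \(d=0\), every word of \(A\cup A'\) starts with \(0\), so
\(\nu(A'\setminus A)\leq1/2-\alpha\). As \(A'\neq\varnothing\), the word
\(w\) also starts with \(0\), so \(q^{-s}\leq1/2-p\). By
\eqref{eq:saturation},
\[
  \Pr(A_0\setminus A_s)
  \leq p(1-\alpha)+\Bigl(\frac12-p\Bigr)\Bigl(\frac12-\alpha\Bigr)
  =\frac14-\frac{\alpha-p}2\leq\frac14.
\]
The case \(d=q-1\) is symmetric: complement \(A\) and \(A'\), reverse all
orders, and use \(\Pr(A_s\setminus A_0)=\Pr(A_0\setminus A_s)\).
\end{proof}

The following lemma is a special case of~\cite[Thm.~11 and Lem.~17]{GS},
and the argument is theirs.

\begin{lemma}[Greedy step]
\label{lem:greedy}
Let \(r<n\), let \(A\) be saturated, and let \((A,B)\) be good. Suppose
\(R=\Omega(A)\setminus B\) is nonempty and all its words begin with the
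same \(y\in\X^r\). Then \((A,B\cup\{w\})\) is good for some \(w\in R\).
\end{lemma}

\begin{proof}
Consider the integers \(M(B)=q^{\lambda_3}\Phi(A,B)\) and
\(\delta(w)=M(B\cup\{w\})-M(B)\). The indicator of \(P\setminus S\) is
\((\mathbf1_{A_0}+\mathbf1_{B_0})(1-\mathbf1_{A_{r+s}}-\mathbf1_{B_r})\).
Expanding it gives
\[
  M(\Omega(A))=M(B)+\sum_{w\in R}\delta(w)-e,
\]
where \(e\) counts the words of length \(\lambda_3\) whose prefix and
suffix of length \(\lambda_2\) are distinct elements of \(R\).

Such a word is \(yw\) for some \(w\in R\). Let \(\pi(w)\) be the
length-\(\lambda_2\) prefix of \(yw\). If \(e=|R|\), then \(\pi\) maps
\(R\) into itself without a fixed point. This is impossible, because
iterating \(\pi\) leads to a prefix of \(yyy\cdots\), which is fixed.
Thus \(e\leq|R|-1\).

If no \(w\in R\) gives a good pair, then every \(\delta(w)\) is at least
\(1\). For any \(w\in R\) we obtain
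\[
  M(\Omega(A))\geq M(B\cup\{w\})+(|R|-1)-e>q^{\lambda_3}/4,
\]
contrary to \eqref{eq:full}.
\end{proof}

\section{Construction of the Two Shorter Layers}

We first use only those middle words whose opening letters already rule
out a prefix in \(A\). Put
\[
  m=\min\{r,n\},\qquad H=q^m,\qquad \ell=\lceil\alpha H\rceil-1,\qquad
  \eta=\frac\ell H,\qquad \theta=\frac{\ell+1}H,
\]
so that \(\eta<\alpha\leq\theta\). The \emph{head} of a word is its
prefix of length \(m\).

Every set \(A\) below is an initial segment of a lexicographic order whose
first \(m\) positions are natural. It therefore contains all words of
\(\X^n\) with head less than \(\ell\) and none with head greater than
\(\ell\). Define its \emph{core} by
\[
  \Gamma(A)=\{w\in\X^{\lambda_2}:
  w\text{ has head greater than }\ell\text{ and no suffix in }A\}.
\]
Then \(\Gamma(A)\subseteq\Omega(A)\), and every word of
\(\Omega(A)\setminus\Gamma(A)\) has head \(\ell\). Let \(F\) consist of
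the \(\mu_1\) numerically smallest words of \(\X^n\), and put
\(\gamma=|\Gamma(F)|\).

\subsection{Translation of the final letters}

For \(\tau\in\X^{n-m}\) and a set \(G\) of words, form \(G^\tau\) by
subtracting \(\tau\) from the last \(n-m\) letters of every word,
letterwise modulo \(q\). The set \(F^\tau\) is an initial segment of the
kind just described, with the alphabet cyclically shifted in positions
\(m,\ldots,n-1\). Moreover, \(\Gamma(F^\tau)=\Gamma(F)^\tau\).

\begin{proposition}[Averaging over translations]
\label{prop:shift}
Let \(0\leq\mu\leq\gamma\), and let \(G\) consist of the \(\mu\)
numerically largest words of \(\Gamma(F)\). Then \((F^\tau,G^\tau)\) is
good for some \(\tau\).
\end{proposition}

\begin{proof}
Choose \(\tau\) uniformly and independently of \(X\), and put
\(A=F^\tau\), \(B=G^\tau\). Probabilities in this proof refer to both
\(X\) and \(\tau\). Let
\[
  Z=X[0,r+s+m),\qquad t_i=X[i+m,i+n),
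\]
so that \(X=Zt_{r+s}\).

Fix \(Z\) and \(i\in\{0,s\}\). Each letter of \(t_i\) occurs earlier in
\(X\) than the corresponding letter of \(t_{r+s}\). Hence \(t_{r+s}\) can
be recovered from \(t_{r+s}-t_i\) letter by letter, and this difference
is uniform. It follows that, given \(Z\), the words \(t_i+\tau\) and
\(t_{r+s}+\tau\) are uniform and independent.

Given \(Z\), the event \(A_0\) depends only on \(t_0+\tau\), the event
\(B_0\) only on \(t_s+\tau\), and both \(A_{r+s}\) and \(B_r\) only on
\(t_{r+s}+\tau\). With \(a_i=\Pr(A_i\mid Z)\) and
\(b_i=\Pr(B_i\mid Z)\), we get
\begin{equation}
  \Pr(P\cap S)=\E\bigl[(a_0+b_0)(a_{r+s}+b_r)\bigr].
  \label{eq:product}
\end{equation}
Here \(a_i\) is the proportion of extensions of \(X[i,i+m)\) that lie in
\(F\), and \(b_i\) is the proportion of extensions of \(X[i,i+s+m)\) that
lie in \(G\).

Since \(m\leq r\), in each of the products \(a_0a_{r+s}\), \(a_0b_r\),
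and \(b_0a_{r+s}\) the factors depend on disjoint positions and are
independent. The set \(G\) is defined by numerical lower bounds on a
word, its head, and its length-\(n\) suffix. Thus \(b_0\) and \(b_r\) are
nondecreasing in each letter, and \eqref{eq:harris} applies to the fourth
product. So \eqref{eq:product} is at least \(K^2\), and the average of
\(\Phi(F^\tau,G^\tau)\) is at most \(K-K^2\leq1/4\).
\end{proof}

\subsection{Reversal of a block of positions}

When \(s\geq r\), translation may disturb position \(s\), and \(F^\tau\)
need not be saturated. An explicit order then supplies the starting point
for Lemma~\ref{lem:greedy}.

\begin{proposition}[An explicit starting pair]
\label{prop:reverse}
Suppose \(r<n\), \(r\leq s\), and \(\alpha>1/4\). Order the alphabet
decreasingly at the positions \(i\) with \(r\leq i\bmod(r+s)<s\), and
naturally elsewhere. Let \(A\) consist of the first \(\mu_1\) words of
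\(\X^n\) in this order, and put
\[
  B=\begin{cases}
  \{w\in\Omega(A):w\text{ starts with }0\},
     &\text{if }(q,r,s,\ell)=(2,1,1,0),\\
  \Gamma(A),&\text{otherwise}.
  \end{cases}
\]
Then \(A\) is saturated, \((A,B)\) is good, \(|B|\leq\gamma\), and all
words of \(\Omega(A)\setminus B\) have the same head.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:saturation} gives saturation. Since \(m=r\leq s\), the
head and the length-\(n\) suffix of a middle word do not overlap, so
\(|\Gamma(A)|=\gamma=(1-\theta)(1-\alpha)q^{\lambda_2}\).

In the exceptional case, \(A=F\) and all its words start with \(0\). If
\(w\in F\), then \(0w\) has a prefix in \(F\). Hence \(P\) is exactly the
event that \(X\) starts with \(0\). This is independent of \(S\), so
\(K=1/2\) and \(\Phi=1/4\). Also
\(|B|=(1/2-\alpha)q^{\lambda_2}\leq\gamma\), and the remaining words have
head \(1\).

Now let \(B=\Gamma(A)\). Only goodness remains to be proved. Write
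\[
  X=y\,v\,z\,t,\qquad |y|=|z|=r,\quad |v|=s-r,\quad |t|=n.
\]
Let \(L\) be the event that the head of \(vz\) is at most \(\ell\). It
has probability \(\theta\), and
\[
  S^c=L\cap\{t\notin A\},\qquad
  P\subseteq P':=A_0\cup\{y>\ell,\ z\geq\ell\}.
\]
If \(\ell=0\) and \(s<2r\), then \(H\geq3\), since \(H=2\) is the
exceptional case. Then \(\Phi\leq\Pr(S^c)=(1-\alpha)/H\leq1/4\). We may
therefore assume that \(\ell\geq1\) or \(s\geq2r\).

The orders of the positions repeat with period \(r+s\). Hence, for fixed
\(yvz\), the words \(t\) for which \(P'\) occurs form an initial segment
of the order defining \(A\). At most a fraction \(1-\alpha\) of any
initial segment lies outside \(A\). Consequently
\(\Phi\leq(1-\alpha)\Psi\), where
\begin{equation}
  \Psi=\Pr(P'\cap L)=\Pr(A_0\cap L)+(1-\theta)\Pr(L,\ z\geq\ell).
  \label{eq:psi}
\end{equation}

\emph{Case 1: no word in \(A_0\cap L\) has \(y=\ell\).}
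Then \(\Pr(A_0\cap L)=\eta\theta\), while \eqref{eq:harris} gives
\(\Pr(L,\ z\geq\ell)\leq\theta(1-\eta)\). With \(\kappa=\theta(1-\eta)\),
\[
  \Phi\leq(1-\eta)\,\theta\,\bigl(\eta+(1-\theta)(1-\eta)\bigr)
  =\kappa(1-\kappa)\leq\frac14.
\]

\emph{Case 2: some word \(\ell\,v^*z^*t^*\) lies in \(A_0\cap L\).}
We show that \(\Psi\leq\alpha\), which gives
\(\Phi\leq\alpha(1-\alpha)\leq1/4\). Put \(N=\{y=\ell\}\setminus A_0\).
The event \(A_0\cup N=\{y\leq\ell\}\) is independent of \(L\), so
\(\Pr(A_0\setminus L)=\theta(1-\theta)-\Pr(N\setminus L)\). Substituting
in \eqref{eq:psi} yields
\begin{equation}
  \Psi-\alpha=\Pr(N\setminus L)-(1-\theta)\Pr(L,\ z<\ell).
  \label{eq:difference}
\end{equation}
Every word in \(N\) comes after \(\ell\,v^*z^*t^*\) in our order, and the
positions of \(v\) are reversed. Thus
\(N\subseteq\{y=\ell,\ v\leq v^*\}\).

If \(s\geq2r\), the head of \(vz\) is a prefix of \(v\). Then
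\(v\leq v^*\) implies \(L\), and \(N\setminus L\) is empty. If
\(\ell\geq1\), then \(v\leq v^*\) and \(z=0\) together imply both \(L\)
and \(z<\ell\). By \eqref{eq:harris},
\[
  \Pr(N\setminus L)
  \leq\frac{\Pr(v\leq v^*,\ L^c)}H
  \leq(1-\theta)\frac{\Pr(v\leq v^*)}H
  \leq(1-\theta)\Pr(L,\ z<\ell).
\]
Either way, \eqref{eq:difference} is nonpositive.
\end{proof}

\section{Proof of the Main Result}

Translation handles a middle layer that fits in the core, and greedy
completion handles a larger one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:quarter}, it suffices to find a good pair with
\(|B|=\mu_2\). If \(\mu_2\leq\gamma\), Proposition~\ref{prop:shift}
provides one.

Suppose \(\mu_2>\gamma\). Then \(r<n\), for otherwise
\(\Gamma(F)=\Omega(F)\), and Lemma~\ref{lem:saturation} with
\eqref{eq:full} would give \(\gamma\geq\mu_2\). Heads therefore have
length \(r\). We claim there is a good pair \((A,B)\) such that \(A\) is
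saturated, \(|B|\leq\gamma\), and the words of \(\Omega(A)\setminus B\)
share their head.

If \(s\geq r\) and \(\alpha>1/4\), this is
Proposition~\ref{prop:reverse}. Otherwise take the good pair
\((F^\tau,\Gamma(F^\tau))\) given by Proposition~\ref{prop:shift} with
\(\mu=\gamma\). If \(s<r\), positions \(0\) and \(s\) remain natural, and
Lemma~\ref{lem:saturation} shows that \(F^\tau\) is saturated. If
\(\alpha\leq1/4\), saturation follows from
\(\Pr(A_0\setminus A_s)\leq\alpha\). This proves the claim.

By \eqref{eq:full}, \(|B|<\mu_2\leq|\Omega(A)|\). Apply
Lemma~\ref{lem:greedy} repeatedly until \(|B|=\mu_2\). The procedure
below fixes every choice.
\end{proof}

\paragraph*{Construction procedure}
\begin{enumerate}
\item If \(\mu_2>\gamma\), \(s\geq r\), and \(\alpha>1/4\), start from the
pair \((A,B)\) in Proposition~\ref{prop:reverse}. Otherwise let \(G\)
consist of the \(\min\{\mu_2,\gamma\}\) largest words of \(\Gamma(F)\),
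and start from \((F^\tau,G^\tau)\) for the smallest \(\tau\) that makes
this pair good.
\item While \(|B|<\mu_2\), add to \(B\) the smallest word of
\(\Omega(A)\setminus B\) that keeps the pair good.
\item Output \(A\), \(B\), and the \(\mu_3\) smallest words of length
\(\lambda_3\) with no prefix or suffix in \(A\cup B\).
\end{enumerate}
The procedure evaluates \(\Phi\) at most
\(q^{\lambda_1}+q^{2\lambda_2}\) times, so its running time is polynomial
in \(q^{\lambda_3}\).

\section{Conclusion}

Once the shortest layer may be reordered, the three-length theorem follows
for all alphabets from an average over translations, Harris's inequality,
one explicit order, and a greedy step. With four lengths, two quarter
bounds would have to hold for the same pair of shorter layers, and the
average used here controls only one.

\begin{thebibliography}{9}

\bibitem{ABK}
R.~Ahlswede, B.~Balkenhol, and L.~Khachatrian, ``Some properties of
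fix-free codes,'' in \emph{Proc. 1st INTAS Int. Seminar on Coding Theory
and Combinatorics}, 1996, pp.~20--33.

\bibitem{Yekhanin}
S.~Yekhanin, ``Improved upper bound for the redundancy of fix-free
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11,
pp.~2815--2818, 2004.

\bibitem{HK}
K.~Harada and K.~Kobayashi, ``A note on the fix-free code property,''
\emph{IEICE Trans. Fundamentals}, vol.~E82-A, no.~10, pp.~2121--2128,
1999.

\bibitem{DS}
C.~Deppe and H.~Schnettler, ``On the 3/4-conjecture for fix-free codes,''
in \emph{Proc. EuroComb 2005}, DMTCS Proc., vol.~AE, 2005, pp.~111--116.

\bibitem{Survey}
H.~Schnettler, ``On the 3/4-conjecture for fix-free codes: A survey,''
arXiv:0709.2598, 2007.

\bibitem{CZ}
S.~Congero and K.~Zeger, ``The 3/4 conjecture for fix-free codes with at
most three distinct codeword lengths,'' \emph{IEEE Trans. Inf. Theory},
vol.~69, 2023.

\bibitem{GS}
W.~Gao and Z.~Shan, ``The 3/4 conjecture for \(q\)-ary fix-free codes
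with at most three distinct codeword lengths,'' arXiv:2609.18237, 2026.

\bibitem{Harris}
T.~E. Harris, ``A lower bound for the critical probability in a certain
percolation process,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~56,
pp.~13--20, 1960.

\bibitem{FKG}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre, ``Correlation
inequalities on some partially ordered sets,'' \emph{Commun. Math.
Phys.}, vol.~22, pp.~89--103, 1971.

\end{thebibliography}

\end{document}
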